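\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{D^s_\delta}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Fracture and cavitation of minimizers of energies based on nonlocal gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

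\begin{document}
\maketitle

\begin{abstract}
The spaces built on the nonlocal gradient of order $s$ and horizon $\de$ contain deformations with cracks and cavities, which is a main reason for their use in Continuum Mechanics. We determine whether energy minimizers can have those singularities. First, we prove that minimizers never fracture when the energy has standard $p$-growth. They have no jump point, whatever the boundary datum, and neither convexity nor continuity in the space variable is required. Second, we prove that they can cavitate. In dimension three, for every $p>1$ and every small $s$, we construct a smooth, strictly convex energy density with $p$-growth, independent of the position, and a smooth boundary datum for which the unique minimizer is injective and opens a hole of positive volume. Third, we show that the growth condition cannot be dropped from the first result. If $p>3$ and $sp<1$, there is an isotropic, frame-indifferent, polyconvex energy, blowing up as the determinant tends to zero, for which the minimizer extends a notch in the boundary datum to a crack across the whole body.
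\end{abstract}

\noindent{\bf 2020 MSC:} Primary: 49N60, 74A70, 35R11. Secondary: 26A33, 74B20, 74G65, 74R10.

\section{Introduction}

Peridynamics \cite{Silling} was conceived so that an intact body and a broken one could be described by the same equations. One way of pursuing this aim in the Calculus of Variations is to replace the deformation gradient with the Riesz fractional gradient \cite{ShS,BCM0}. To work in a bounded domain $\Om\subset\R^n$, Bellido, Cueto and Mora-Corral \cite{BCM1} truncated that operator at a horizon $\de>0$:
\[
\Ds u(x)=c_{n,s}\int_{B(x,\de)}\frac{u(x)-u(y)}{|x-y|}\otimes\frac{x-y}{|x-y|}\,\frac{w_\de(x-y)}{|x-y|^{n-1+s}}\,dy .
\]
Here $0<s<1$ and $w_\de$ is a radial cut-off function. They proved a fundamental theorem of Calculus for $\Ds$, deduced the embeddings of the associated space $H^{s,p,\de}(\Om)$, and obtained minimizers of convex energies such as
\begin{equation}\label{eq:E}
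\E(u)=\int_\Om \big[W(x,\Ds u(x))-b(x)\cdot u(x)\big]\,dx ,
\end{equation}
with $u$ prescribed outside $\Om_{-\de}=\{x\in\Om:\dist(x,\partial\Om)>\de\}$. The existence theory was later extended to polyconvex \cite{BCM2} and quasiconvex \cite{CKS} integrands. More general kernels \cite{BMS} and the passage to linear elasticity \cite{BG} have also been studied.

The mechanical appeal of this theory is that $H^{s,p,\de}(\Om)$ contains deformations with a crack when $sp<1$, and deformations with a cavity, such as $x+x/|x|$, when $sp<n$; see \cite[Sect.\ 2.1]{BCM0} and \cite[Sect.\ 3]{BCM1}. In contrast, classical elasticity allows cavitation only for $p<n$ \cite{Ball}, and Sobolev maps never have cracks. However, a singularity can be admissible without ever being selected by the energy. Interior regularity is known for the scalar fractional $p$-Laplace equation \cite{SSS}, but to our knowledge it has remained open whether a minimizer of \eqref{eq:E} can fracture or cavitate. In this paper we answer both questions, and the two answers are different.

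\begin{itemize}
\item \emph{No fracture under standard growth} (Theorem \ref{th:nofracture}). Let $W(x,\cdot)$ have $p$-growth and the corresponding local Lipschitz bound, which is automatic for convex, polyconvex and quasiconvex integrands. Then no minimizer has a jump point in $\Om_{-\de}$. This holds for all $s$ and $p$, all boundary data, all bounded body forces, and merely measurable dependence on $x$.

\item \emph{Cavitation} (Theorem \ref{th:cavity}). Let $n=3$, $1<p<\infty$ and let $s$ be small. There are a smooth, strictly convex $W=W(F)$ with $p$-growth and a smooth boundary datum such that the unique minimizer, with no body force, is
\[
u(x)=T\Big(x+\frac{x}{|x|}\Big)
\]
for a bi-Lipschitz homeomorphism $T$ of $\R^3$. So $u$ is injective and opens the hole $T(B(0,1))$. This includes the uniformly convex case $p=2$, and also $p>3$, where every classical deformation of finite energy is continuous.

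\item \emph{Fracture beyond standard growth} (Theorem \ref{th:fracture}). Let $n=3$, $p>3$ and $sp<1$. For $W(F)=\|F\|^p+(\det F)^{-\alpha}$ with $\alpha=\frac{sp}{2-3s}$, there is a notched boundary datum whose unique minimizer jumps across a whole plane section of the body.
\end{itemize}

The examples have limitations that should be kept in mind. The integrand of Theorem \ref{th:cavity} is not frame-indifferent, and we do not know whether that can be arranged. The integrand of Theorem \ref{th:fracture} is frame-indifferent and isotropic, but the boundary datum is not smooth.

All three proofs start from the identity $\Ds u=\nabla(Q*u)$ of \cite{BCM1}, where $Q$ is an integrable kernel. Passing from $u$ to $v=Q*u$ and back is the translation method of \cite{SSS,KS,CKS,BCM2}. If $u$ has a jump, then $\nabla v$ behaves like $d^{-s}$ at distance $d$ from the crack. Closing the crack in a layer of width $\e$ saves an energy of order $\e^{1-sp}$, while the readjustment of the rest of the body costs only $\e^{1-s}$. This is the idea behind the first result.

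For cavitation we need a classical minimizer $v$ that is homogeneous of degree $1-s$. The obvious candidate $|x|^{-s}x$ fails, because it agrees with a linear map on each sphere (compare \cite{KnSt}). Singular minimizers of convex functionals have a long history. \v{S}ver\'ak and Yan \cite{SY} found non-Lipschitz ones from $\R^3$ to $\R^5$, and Mooney and Savin \cite{MS} found Lipschitz, non-$C^1$ ones from $\R^3$ to $\R^2$; see \cite{GT} for a recent polyconvex example. A singularity of $v$ is not enough for us, though. The map $u$ is a fractional derivative of $v$, and it has to open the origin into an embedded sphere without interpenetration. We achieve this with
\[
v(x)=|x|^{-s}\big(x+f(x)e_3\big),
\]
where $f$ is one-homogeneous and \emph{even} in $x_3$. The term with $f$ is what allows $v$ to be a minimizer. By evenness, it displaces the upper and lower faces of the cavity by the same amount, so they never meet. The scheme of starting from a scalar example that degenerates on two polar caps, and repairing it with further components, is taken from \cite{MS}.

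The paper is organized as follows. Section \ref{se:notation} contains the notation and two preliminary lemmas. Section \ref{se:nofracture} proves the absence of fracture. Section \ref{se:cavity} proves the cavitation theorem, assuming the existence of a suitable convex integrand, which is constructed in Section \ref{se:integrand}. Section \ref{se:fracture} presents the fractured minimizer. Appendix \ref{se:extension} contains an extension lemma for convex functions.

\section{Notation and preliminary results}\label{se:notation}

\subsection{General notation}

Throughout, $n\ge2$, $1<p<\infty$, $0<s<1$, $\de>0$, and $\Om\subset\R^n$ is open and bounded. We set $\Om_\de=\Om+B(0,\de)$ and $B_r=B(0,r)$. Deformations take values in $\R^n$, and the target is omitted from the function spaces. We write $x=(x',x_n)$ and identify $x'$ with $(x',0)$. For matrices, $F:G$ is the Euclidean product, $|F|$ its norm, and $\|F\|$ the operator norm. Homogeneity always means positive homogeneity. The letters $c$ and $C$ denote positive constants that may change from line to line.

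A point $x_0$ is a \emph{jump point} of $u$ if there are $u^+\ne u^-$ and a unit vector $\nu$ such that, as $r\to0$, the maps $u(x_0+r\,\cdot)$ converge in $L^1_{\rm loc}$ to the map equal to $u^\pm$ on $\{\pm y\cdot\nu>0\}$. This is the approximate jump of \cite[Def.\ 3.67]{AFP}.

\subsection{The nonlocal gradient}

As in \cite{BCM1}, the function $w_\de\in C_c^\infty(B_\de)$ is nonnegative, radially decreasing and equal to $a_0>0$ near $0$. The space $H^{s,p,\de}(\Om)$ is the closure of $C_c^\infty(\R^n)$ under the norm $\|u\|_{L^p(\Om_\de)}+\|\Ds u\|_{L^p(\Om)}$. The subspace $H_0^{s,p,\de}(\Om_{-\de})$ is the closure of $C_c^\infty(\Om_{-\de})$, and $H_g^{s,p,\de}(\Om_{-\de})=g+H_0^{s,p,\de}(\Om_{-\de})$. The Riesz potential $I_{1-s}$ is a positive multiple of $|x|^{1-s-n}$. We use the following results of \cite{BCM1}.
\begin{enumerate}[i)]
\item (Lemma 4.2 and Prop.\ 4.3.) There is a radial function $Q\ge0$, supported in $B_\de$ and smooth outside $0$, such that $Q-a_0I_{1-s}$ is constant near $0$ and $\Ds u=\nabla(Q*u)$ for $u\in C_c^\infty(\R^n)$.
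\item (Th.\ 5.9.) There is a vector field $V$, smooth outside $0$, such that $V*Q=\frac{x}{|\partial B_1|\,|x|^n}$. Moreover, $V-K$ is bounded and Lipschitz, where $K$ is a constant multiple of $x/|x|^{n+1-s}$.
\item (Th.\ 6.2.) $\|u\|_{L^p(\Om)}\le C\|\Ds u\|_{L^p(\Om)}$ for $u\in H_0^{s,p,\de}(\Om_{-\de})$.
\end{enumerate}
For $h$ with compact support we define $Ph=\sum_jV_j*\partial_jh$. Since $\diver(V*Q)$ is the Dirac delta,
\begin{equation}\label{eq:inverse}
Q*Ph=P(Q*h)=h
\end{equation}
for every compactly supported distribution $h$. The next lemma is essentially known \cite{CKS,BCM2}.

\begin{lem}\label{le:translation}
\begin{enumerate}[a)]
\item If $u\in H^{s,p,\de}(\Om)$, then $Q*u\in W^{1,p}(\Om)$ and $\nabla(Q*u)=\Ds u$. If $u\in H_0^{s,p,\de}(\Om_{-\de})$, then $Q*u\in W_0^{1,p}(\Om)$, and $Q*u=0$ only if $u=0$.
\item Let $h\in W^{1,p}(\R^n)$ have compact support. Then $Ph$ is smooth wherever $h$ is, $Ph\in H^{s,p,\de}(\Om)$ and $\Ds Ph=\nabla h$. If $\eta\in C_c^\infty(\Om_{-\de})$ equals $1$ near the singular support of $h$, then $\eta Ph\in H_0^{s,p,\de}(\Om_{-\de})$.
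\item Let $u\in H^{s,p,\de}(\Om)$, and suppose that $v=Q*u$ is the unique minimizer of $\int_\Om W(\nabla\,\cdot)$ in $v+W_0^{1,p}(\Om)$. Then $u$ is the unique minimizer of $\int_\Om W(\Ds\,\cdot)$ in $H_u^{s,p,\de}(\Om_{-\de})$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \emph{a)} follows by density from i) and iii), and \emph{c)} follows from \emph{a)}. In \emph{b)}, the map $Ph$ is in $L^p_{\rm loc}$ and has the stated smoothness by ii). Its mollifications, cut off far from $\Om_\de$, converge in $H^{s,p,\de}(\Om)$: by \eqref{eq:inverse}, their nonlocal gradients in $\Om$ are the mollifications of $\nabla h$. The same argument applies to $\eta Ph$, because $(1-\eta)Ph$ is smooth. Its mollifications lie in $C_c^\infty(\Om_{-\de})$.
\end{proof}

\begin{lem}\label{le:blowup}
Let $u\in L^1(\Om_\de)$ and $x_0\in\Om$. Suppose that $u_r=u(x_0+r\,\cdot)$ converges in $L^1_{\rm loc}$ to a bounded map $U$ as $r\to0$. Then there are constants $\xi_r$ such that
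\[
r^{s-1}(Q*u)(x_0+ry)-\xi_r\ \longrightarrow\ a_0\int_{\R^n}\big[I_{1-s}(y-z)-I_{1-s}(z)\chi_{B_1^c}(z)\big]U(z)\,dz\quad\text{in }L^1_{\rm loc}.
\]
\end{lem}
\begin{proof}
Extend $u$ by zero. The function $Q-a_0I_{1-s}$ is Lipschitz, so its contribution is a constant plus $O(r^s)$. Moreover, $r^{s-1}(I_{1-s}*u)(x_0+ry)=(I_{1-s}*u_r)(y)$. For bounded $y$ and large $|z|$, the bracket is $O(|z|^{-n-s})$. The averages of $|u|$ over all balls centred at $x_0$ are bounded, so $\int_{B_R^c}|z|^{-n-s}|u_r|\le CR^{-s}$ uniformly in $r$. The integral over $B_R$ converges in $L^1_{\rm loc}$ by Young's inequality.
\end{proof}

\section{Absence of fracture under standard growth}\label{se:nofracture}

In this section $b\in L^\infty(\Om)$, and $W:\Om\times\R^{n\times n}\to\R$ is a Carath\'eodory function such that
\begin{gather}
\Lambda^{-1}|F|^p-\Lambda\le W(x,F)\le\Lambda(1+|F|^p),\label{eq:growth}\\
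|W(x,F)-W(x,G)|\le\Lambda(1+|F|+|G|)^{p-1}|F-G|\label{eq:lip}
\end{gather}
for some $\Lambda>0$. Up to the value of $\Lambda$, condition \eqref{eq:lip} follows from \eqref{eq:growth} when $W(x,\cdot)$ is rank-one convex \cite[Prop.\ 2.32]{Dacorogna}. We first show that $Q*u$ almost minimizes the classical energy.

\begin{lem}\label{le:almost}
Let $u$ minimize $\E$ in $H_g^{s,p,\de}(\Om_{-\de})$, and let $v=Q*u$. Let $B$ be a ball with $\overline B\subset\Om_{-\de}$. Then there is $C>0$ such that for all $\psi\in W_0^{1,p}(B)$,
\[
\int_BW(x,\nabla v)\le\int_BW(x,\nabla v+\nabla\psi)+C\|\nabla\psi\|_{L^1}\big(1+\|\nabla\psi\|_{L^p}\big)^{p-1}.
\]
\end{lem}
\begin{proof}
Take $\eta\in C_c^\infty(\Om_{-\de})$ equal to $1$ near $\overline B$. By Lemma \ref{le:translation}, $\varphi=\eta P\psi$ is an admissible variation, and $\Ds\varphi=\nabla\psi-e$ with $e=Q*\nabla\big((1-\eta)P\psi\big)$. Since $V$ is locally integrable and smooth outside $0$,
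\[
\|\varphi\|_{L^1(\Om)}+\|e\|_{L^\infty(\Om)}\le C\|\nabla\psi\|_{L^1}.
\]
In the inequality $\E(u)\le\E(u+\varphi)$, we remove $e$ by means of \eqref{eq:lip} and H\"older's inequality. This gives the statement.
\end{proof}

\begin{teo}\label{th:nofracture}
Assume \eqref{eq:growth} and \eqref{eq:lip}, and let $g\in H^{s,p,\de}(\Om)$. Then no minimizer of $\E$ in $H_g^{s,p,\de}(\Om_{-\de})$ has a jump point in $\Om_{-\de}$.
\end{teo}
\begin{proof}
Suppose that $x_0\in\Om_{-\de}$ is a jump point of a minimizer $u$. We choose coordinates with $\nu=e_n$. Let $v=Q*u$ and $v_r(y)=r^{s-1}v(x_0+ry)-\xi_r$. The integral of $I_{1-s}(y-\cdot)$ over $\{z_n=0\}$ is a positive multiple of $|y_n|^{-s}$. Hence, by Lemma \ref{le:blowup}, for suitable constants $\xi_r$,
\[
v_r\to\bar v\quad\text{in }L^1_{\rm loc},\qquad\bar v(y)=a\sgn(y_n)|y_n|^{1-s},
\]
where $a$ is a positive multiple of $u^+-u^-$.

Set $W_r(y,F)=r^{sp}W(x_0+ry,r^{-s}F)$. This function satisfies \eqref{eq:growth} and \eqref{eq:lip}, with the additive constants multiplied by $r^{sp}$ and $r^s$, respectively. After scaling, Lemma \ref{le:almost} gives
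\begin{equation}\label{eq:scaled}
\int_{B_4}W_r(y,\nabla v_r)\le\int_{B_4}W_r(y,\nabla v_r+\nabla\psi)+o(1)\big(1+\|\nabla\psi\|_{L^p}^p\big),\qquad\psi\in W_0^{1,p}(B_4),
\end{equation}
where $o(1)=O(r^{s(p-1)}+r^{n(p-1)/p})$ is independent of $\psi$.

\smallskip
\emph{Step 1: energy bounds.} Let $\mathsf B_t\subset\mathsf B_{t'}\subset B_4$ be concentric balls of radii $t<t'$, and let $\xi\in\R^n$. We test \eqref{eq:scaled} with $\xi-v_r$ multiplied by a cut-off function between the two balls. Filling the hole, we find $\theta_0\in(0,1)$ such that, for small $r$,
\begin{equation}\label{eq:hole}
\int_{\mathsf B_t}|\nabla v_r|^p\le\theta_0\int_{\mathsf B_{t'}}|\nabla v_r|^p+\frac C{(t'-t)^p}\int_{\mathsf B_{t'}}|v_r-\xi|^p+o(1).
\end{equation}
For $3\le t<t'\le4$ and $\xi=0$, we insert the interpolation inequality
\[
\|v_r\|_{L^p}^p\le\tau\|\nabla v_r\|_{L^p}^p+C\tau^{-n(p-1)/p}\|v_r\|_{L^1}^p\qquad\text{on }\mathsf B_{t'},
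\]
with $\tau$ a small multiple of $(t'-t)^p$. The iteration lemma \cite[Lemma 6.1]{Giusti} then shows that $v_r$ is bounded in $W^{1,p}(B_3)$. Thus $v_r\to\bar v$ weakly in $W^{1,p}(B_3)$ and strongly in $L^p(B_3)$. In particular, $sp<1$.

Along a sequence $r\to0$, the measures $|\nabla v_r|^p\,dy$ converge weakly to a measure $\mu$ on $B_3$. By \eqref{eq:hole} and the same iteration lemma,
\[
\mu(B(y,t))\le Ct^{-p}\int_{B(y,2t)}|\bar v|^p\le Ct^{n-sp}
\]
whenever $y_n=0$, $|y|\le1$ and $t<1$. Covering a thin layer with such balls, we get, for small $\e$,
\begin{equation}\label{eq:layer}
\mu\big(\{|y'|\le1,\ |y_n|\le\e\}\big)\le C\e^{1-sp}.
\end{equation}

\smallskip
\emph{Step 2: closing the crack.} Fix $R\in(\frac14,\frac12)$ with $\mu(\{|y'|=R\})=0$, and $\lambda\in(0,\frac12)$. Let $\e$ be small and such that $\mu(\{|y_n|=\e\})=0$. Define
\[
S=\{|y'|<R,\ |y_n|<\e\},\qquad A=\{R\le|y'|\le R+\lambda,\ |y_n|\le\e\}.
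\]
Take a cut-off function $\eta$, equal to $1$ on $\{|y'|\le R,\ |y_n|\le\frac12\}$ and supported in $\{|y'|\le R+\lambda,\ |y_n|\le1\}$. Set
\[
\psi_\e(y)=-\eta(y)\,a\sgn(y_n)\min\{|y_n|,\e\}^{1-s}.
\]
Then $\psi_\e=-\bar v$ in $S$, and $|\nabla\psi_\e|\le|\nabla\bar v|\chi_A+C_\lambda\e^{1-s}$ outside $S$. Also, $\int_A|\nabla\bar v|^p\le C\lambda\e^{1-sp}$. By \eqref{eq:lip}, \eqref{eq:layer} and H\"older's inequality, for $\e$ small in terms of $\lambda$,
\begin{equation}\label{eq:cost}
\limsup_{r\to0}\int_{B_4\setminus S}\big[W_r(y,\nabla v_r+\nabla\psi_\e)-W_r(y,\nabla v_r)\big]\le C\lambda^{1/p}\e^{1-sp}+C_\lambda\e^{1-s}.
\end{equation}

Now let $0\le\theta\le1$ be smooth, equal to $1$ outside $S$ and to $0$ on a compact set $S'\subset S$. We use $\theta(v_r+\psi_\e)$ as a competitor in \eqref{eq:scaled}. In $S$ it equals $\theta(v_r-\bar v)$, and $v_r-\bar v\to0$ in $L^p$. Hence the upper limit of its energy in $S$ is at most
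\[
C\mu\big(\overline{S\setminus S'}\big)+C\int_{S\setminus S'}|\nabla\bar v|^p .
\]
This tends to $0$ as $S'$ exhausts $S$, because $\mu(\partial S)=0$. Using \eqref{eq:growth}, lower semicontinuity, \eqref{eq:scaled} and \eqref{eq:cost}, we conclude that
\[
c\,\e^{1-sp}\le\Lambda^{-1}\int_S|\nabla\bar v|^p\le\liminf_{r\to0}\int_SW_r(y,\nabla v_r)\le C\lambda^{1/p}\e^{1-sp}+C_\lambda\e^{1-s}.
\]
The constants $c$ and $C$ do not depend on $\lambda$ or $\e$. We fix $\lambda$ with $C\lambda^{1/p}<c/2$ and let $\e\to0$. Since $1-sp<1-s$, we reach a contradiction.
\end{proof}

\section{Cavitation}\label{se:cavity}

From now on $n=3$ and $b=0$. The construction rests on the following result, whose proof occupies Section \ref{se:integrand}.

\begin{prop}\label{pr:integrand}
There is a one-homogeneous function $f\in C^\infty(\R^3\setminus\{0\})$, depending only on $|x'|$ and $|x_3|$, with $\int_{\Sp}f=0$ and $|\nabla f|\le\frac12$, that has the following property. For every $1<p<\infty$ there is $s_0\in(0,\frac1{6p})$ such that, for each $0<s<s_0$, the map
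\[
v_0(x)=|x|^{-s}\big(x+f(x)e_3\big)
\]
solves $\diver DW_0(\nabla v_0)=0$ in $\R^3\setminus\{0\}$ for some $p$-homogeneous function $W_0:\R^{3\times3}\to\R$. Outside the origin, $W_0$ is smooth and positive, and $D^2W_0$ is positive definite.
\end{prop}

\begin{teo}\label{th:cavity}
Let $1<p<\infty$, $0<s<s_0$ and $0\in\Om_{-\de}$. There are $g\in C^\infty(\R^3,\R^3)$ and $W\in C^\infty(\R^{3\times3})$ with
\begin{equation}\label{eq:hessian}
c(1+|F|^2)^{\frac{p-2}2}|H|^2\le D^2W(F)[H,H]\le C(1+|F|^2)^{\frac{p-2}2}|H|^2
\end{equation}
such that $\int_\Om W(\Ds u)$ has a unique minimizer $u$ in $H_g^{s,p,\de}(\Om_{-\de})$, and:
\begin{enumerate}[a)]
\item $u$ is smooth outside the origin, and $\det\Ds u\ge c>0$ in $\Om\setminus\{0\}$.
\item There is an orientation-preserving bi-Lipschitz homeomorphism $T$ of $\R^3$ such that
\[
u(x)=T\Big(x+\frac x{|x|}\Big),\qquad x\in\Om_\de\setminus\{0\}.
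\]
\end{enumerate}
\end{teo}
\begin{proof}
Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ on a ball that contains $\overline{\Om_\de}$, and set $u_0=P(\chi v_0)$. We shall take
\[
u=u_0+lLx,\qquad L=\diag(1,1,N),
\]
with $N\ge1$ and $l>0$ large.

\smallskip
\emph{Step 1: the singularity of $u_0$.} With $K$ as in ii), define
\[
U(x)=\lim_{R\to\infty}\int_{B_R}\nabla v_0(y)K(x-y)\,dy,\qquad x\ne0 .
\]
The limit exists for two reasons. First, $|\nabla v_0(y)|\,|K(x-y)-K(-y)|=O(|y|^{-4})$ at infinity. Second, $\nabla v_0(y)y=(1-s)v_0(y)$ has zero mean on every sphere centred at $0$. By scaling, $U$ is zero-homogeneous. Where $\chi=1$, the difference between $U$ and $\sum_jK_j*\partial_j(\chi v_0)$ is smooth. Thus $U$ is smooth outside $0$ and, by ii),
\[
u_0=U+\mathcal R\quad\text{in }\Om_\de
\]
for a Lipschitz map $\mathcal R$, which we extend to a Lipschitz map on $\R^3$.

The operator $v_0\mapsto U$ is linear and commutes with orthogonal changes of variables. Hence the term $|x|^{-s}x$ contributes $c_0\,x/|x|$ for some $c_0\in\R$. The term $|x|^{-s}fe_3$ contributes $e_3$ times a smooth even function of $x_3/|x|$. Such a function is a smooth function of $1-|x'|^2/|x|^2$, so
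\[
U(\om)=c_0\,\om+Y(\om')e_3,\qquad\om\in\Sp,
\]
with $Y$ Lipschitz on the closed unit disc. To see that $c_0>0$, we apply Lemma \ref{le:blowup} to $P(\chi|x|^{-s}x)$ and subtract the values at $y$ and $-y$:
\[
2|y|^{-s}y=a_0c_0\int_{\R^3}\big[I_{1-s}(y-z)-I_{1-s}(y+z)\big]\frac z{|z|}\,dz .
\]
The bracket has the sign of $y\cdot z$. Taking the scalar product with $y$ gives $c_0>0$.

\smallskip
\emph{Step 2: injectivity.} For $\xi\in\R^3$ write $r=(|\xi|-1)_+$ and $\om=\xi/\max\{1,|\xi|\}$. Define
\[
T_0(\xi)=(c_0I+rL)\om,\qquad T_1(\xi)=T_0(\xi)+Y(\om')e_3 .
\]
The map $T_0$ sends $B_1$ linearly onto $B_{c_0}$. It sends the spheres $\{|\xi|=1+r\}$ onto nested ellipsoids that fill the complement of $B_{c_0}$. Its gradient is bounded and its Jacobian is bounded below by a positive constant, so $T_0$ is bi-Lipschitz.

In the variable $z=T_0(\xi)$ we have $\om'=z'/(c_0+r)$. Outside $B_{c_0}$, the function $r(z)$ is determined by
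\[
\frac{|z'|^2}{(c_0+r)^2}+\frac{z_3^2}{(c_0+Nr)^2}=1 .
\]
Differentiating, we find $|\partial r/\partial z_3|\le|\om_3|/(|\om'|^2+N\om_3^2)$. Therefore
\[
\Big|\frac{\partial}{\partial z_3}Y(\om')\Big|\le\Lip(Y)\,\frac{|\om'|}{c_0}\Big|\frac{\partial r}{\partial z_3}\Big|\le\frac{\Lip(Y)}{2c_0\sqrt N},
\]
while inside $B_{c_0}$ this derivative vanishes. We fix $N$ so that the bound is at most $\frac12$. Then $T_1\circ T_0^{-1}(z)=z+Y(\om')e_3$ is a bi-Lipschitz shear, and $T_1$ is an orientation-preserving bi-Lipschitz homeomorphism of $\R^3$.

The map $\xi\mapsto r\om$ is $1$-Lipschitz. So, for $l$ large, $T_2(\xi)=T_1(\xi)+\mathcal R(r\om/l)$ is also an orientation-preserving bi-Lipschitz homeomorphism. At $\xi=lx+x/|x|$ we have $r\om=lx$ and $\om=x/|x|$, and hence $T_2(\xi)=u(x)$. Composing $T_2$ with the bi-Lipschitz map $\xi\mapsto\om+lr\om$, we obtain \emph{b)}.

\smallskip
\emph{Step 3: minimality.} In $\Om$ we have $v:=Q*u=v_0+L_1x$, where $L_1=l\|Q\|_{L^1}L$. Since $|\nabla f|\le\frac12$ and $s<\frac16$, the symmetric part of $\nabla v_0$ is at least $\frac14|x|^{-s}I$. This gives \emph{a)}, and also shows that $|\nabla v_0|$ is bounded below in $\Om$.

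Let $W_1$ be a regularized maximum of $W_0$ and $\e(1+|F|^2)^{p/2}$, with $\e$ and the regularization parameter small. It coincides with the second function near $0$. It coincides with $W_0$ outside a small ball, and in particular near the range of $\nabla v_0$ on $\Om$. Set $W(F)=W_1(F-L_1)$. Then $W$ is smooth and satisfies \eqref{eq:hessian}.

The field $DW(\nabla v)=DW_0(\nabla v_0)$ is $O(|x|^{-s(p-1)})$ with $s(p-1)<2$. Hence it is divergence free in $\Om$ in the sense of distributions, and $v\in W^{1,p}(\Om)$ because $sp<3$. By strict convexity, $v$ is the unique classical minimizer with its boundary values. Finally, take $\eta\in C_c^\infty(\Om_{-\de})$ equal to $1$ near $0$, and let $g=(1-\eta)u_0+lLx$. Then $g$ is smooth, and Lemma \ref{le:translation} shows that $u$ is the unique minimizer in $H_g^{s,p,\de}(\Om_{-\de})$.
\end{proof}

\begin{rem}
Let $h\ge0$ be convex, infinite on $(-\infty,0]$, unbounded near $0$, and zero on the range of $\det\Ds u$. Then $u$ is also the unique minimizer for the polyconvex integrand $W(F)+h(\det F)$. So the cavity persists when orientation reversal and total compression are forbidden.
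\end{rem}

\section{Existence of $W_0$}\label{se:integrand}

In this section we prove Proposition \ref{pr:integrand}. We construct a divergence-free stress field, and then show that it is the derivative of a convex function evaluated at $\nabla v_0$.

We write $\om\in\Sp$, $t=\om_3$, $\om^\perp=e_3\times\om$ and $I'=\diag(1,1,0)$. A vector or matrix field on $\Sp$ is called \emph{axisymmetric} if it is equivariant under all orthogonal maps that fix $e_3$. If $\sigma$ and $F$ are smooth axisymmetric fields, then the form $\sigma:dF$ equals $j(t)\,dt$ for some $j\in C^\infty([-1,1])$. In particular, it is exact, and
\[
\B[\sigma,F](\om,\bar\om)=\int_\om^{\bar\om}\big(\sigma-\sigma(\om)\big):dF
\]
does not depend on the path. If $\sigma=DW(F)$, then $\B$ is the height of $W$ at $F(\bar\om)$ above its tangent plane at $F(\om)$. Our aim is therefore to make $\B$ positive. Integration along a geodesic gives
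\begin{equation}\label{eq:Bbound}
|\B[\sigma,F](\om,\bar\om)|\le C\|d\sigma\|_\infty\|dF\|_\infty|\om-\bar\om|^2 .
\end{equation}

\subsection{The limit $s\to0$}

For $\ell>0$ consider the polar caps $\mathcal C^\pm_\ell=\{\om\in\Sp:\pm\om_3>\frac\ell2|\om'|\}$. We start with the third component of $v_0$.

\begin{lem}\label{le:scalar}
For every $\ell>0$ there are a function $f$ with the properties listed in the first sentence of Proposition \ref{pr:integrand}, and a zero-homogeneous, axisymmetric, divergence-free vector field $G\in C^\infty(\R^3\setminus\{0\})$, such that $\B[G,\nabla f]\ge0$. Moreover,
\[
\B[G,\nabla f](\om,\bar\om)\ge c|\om-\bar\om|^2
\]
unless $\om$ and $\bar\om$ both lie in $\mathcal C^+_\ell$ or both lie in $\mathcal C^-_\ell$.
\end{lem}
\begin{proof}
Let $k_0$, $k_1$ and $m$ be smooth, even, nonnegative functions on $\R$ with the following properties, where $0<\e<\frac1{4\ell}$.
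\begin{itemize}
\item $k_0>0$ on $(-\ell,\ell)$, and $k_0=0$ elsewhere.
\item $k_1$ is supported in $\{\frac1\e\le|\tau|\le\frac2\e\}$ and $\int_0^\infty\tau k_1=1$. In particular, $\int_0^\infty k_1\le\e$.
\item $m=1$ on $[0,\ell]$, $m$ is nonincreasing on $[0,\infty)$, and $m=0$ on $[2\ell,\infty)$.
\end{itemize}
Given $c_*>0$, set $a=c_*+\int_0^\infty\tau k_0$ and $k=k_0-ak_1$. Define
\[
f(x)=c_*|x'|-\int_0^\infty k(\tau)\big(|x_3|-\tau|x'|\big)_+\,d\tau .
\]
The condition $\int_{\Sp}f=0$ is a linear equation for $c_*$. Its solution converges to a positive number as $\e\to0$, and we take this value of $c_*$. In terms of $\zeta=x_3/|x'|$ and $e_r=x'/|x'|$,
\[
\nabla f=q(\zeta)e_r-\Big(\int_0^\zeta k\Big)e_3,\qquad q(\zeta)=c_*+\int_0^\zeta\tau k(\tau)\,d\tau .
\]
We have $q\ge0$ everywhere, $q\ge c_*$ on $[-\ell,\ell]$, and $q=0$ for $|\zeta|\ge2/\e$. Near the axis $f$ is a multiple of $|x_3|$, so $f$ is smooth outside $0$. Next define
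\[
G=m(\zeta)e_r+\Big(\zeta m(\zeta)-2\int_0^\zeta m\Big)e_3 .
\]
This field is locally constant near the axis, and $|x'|\diver G=(m-\zeta m')+(\zeta m'-m)=0$.

Let $\zeta,\bar\zeta$ correspond to $\om,\bar\om$, and let $\vartheta$ be the difference of their longitudes. By continuity, we may assume that neither point is a pole. Integrating first along a meridian and then along a parallel, we obtain
\begin{equation}\label{eq:B1}
\B[G,\nabla f](\om,\bar\om)=\int_\zeta^{\bar\zeta}k(\tau)J(\tau)\,d\tau+m(\zeta)q(\bar\zeta)(1-\cos\vartheta),
\end{equation}
where $J(\tau)=\int_\zeta^\tau\big(2m-m(\zeta)\big)$.

We estimate the contribution of $k_0$. If $|\tau|\le\ell$, then $m\ge m(\zeta)$ between $\zeta$ and $\tau$. So $2m-m(\zeta)\ge\chi_{[-\ell,\ell]}$ on that interval. Denoting by $*$ the projection onto $[-\ell,\ell]$, we get
\[
\int_\zeta^{\bar\zeta}k_0J\ge\int_{\zeta^*}^{\bar\zeta^*}k_0(\tau)(\tau-\zeta^*)\,d\tau=:\beta_0(\zeta,\bar\zeta)\ge0 .
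\]

We now estimate the contribution of $-ak_1$. By symmetry, it is enough to consider the points $\tau\ge1/\e$ that lie between $\zeta$ and $\bar\zeta$. There are three cases.
\begin{itemize}
\item If $\zeta\ge2\ell$, then $J(\tau)=0$.
\item If $0\le\zeta<2\ell$, then $J(\tau)\le m(\zeta)(4\ell-\tau)\le0$, and the contribution is nonnegative.
\item If $\zeta<0$, then $J(\tau)\le8\ell$, and the contribution is at least $-8\ell a\e$. In this case $\bar\zeta>\ell$, so $\beta_0(\zeta,\bar\zeta)\ge\int_0^\ell\tau k_0$.
\end{itemize}
Since $a$ stays bounded as $\e\to0$, we can fix $\e$ so small that
\[
\B[G,\nabla f](\om,\bar\om)\ge\tfrac12\beta_0(\zeta,\bar\zeta)+m(\zeta)q(\bar\zeta)(1-\cos\vartheta).
\]
The right-hand side is nonnegative. It is positive if $\om\ne\bar\om$ do not lie in a common cap. It is at least $c|\om-\bar\om|^2$ if $|\zeta|,|\bar\zeta|\le\frac34\ell$. The stated lower bound follows by compactness. Finally, we multiply $f$ by a small constant to obtain $|\nabla f|\le\frac12$.
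\end{proof}

The first two components of $v_0$ will supply the positivity that is missing in the caps. For $\nu\in\R$ and smooth functions $\mathsf a(t)$, $\mathsf c(t)$, define
\[
S_\nu[\mathsf a,\mathsf c]=\mathsf a\,\om'\otimes\om+\big((2-\nu)\mathsf a-\nu\mathsf c-t\mathsf c'\big)\,\om^\perp\otimes\om^\perp+\mathsf c\,I' ,
\]
where $\mathsf c'=d\mathsf c/dt$. Extend this field with homogeneity $-\nu$. On $\Sp$, the row-wise divergences of its three terms are $\om'$ multiplied by
\[
(2-\nu)\mathsf a,\qquad-\big((2-\nu)\mathsf a-\nu\mathsf c-t\mathsf c'\big),\qquad-(\nu\mathsf c+t\mathsf c').
\]
Hence the extension is divergence free. Set
\[
\mathsf a_0=-\tfrac23(1+t^2),\qquad\mathsf c_0=1-t^2,\qquad S=S_0[\mathsf a_0,\mathsf c_0],\qquad Z=-\om'\otimes\om ,
\]
and note that
\begin{equation}\label{eq:trace}
(1-t^2)(3\mathsf a_0-t\mathsf c_0')+2\mathsf c_0=0 .
\end{equation}

\begin{lem}\label{le:limit}
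There are $f$ and $G$ as in Lemma \ref{le:scalar}, and $\kappa,c_1>0$, such that
\[
\B[G,\nabla f](\om,\bar\om)+\kappa\,\B[S,Z](\om,\bar\om)\ge c_1|\om-\bar\om|^2\qquad\text{for all }\om,\bar\om\in\Sp .
\]
\end{lem}
\begin{proof}
At either pole, the derivatives in the direction of a unit tangent vector $e$ are $\partial_eS=-\frac43e\otimes\om$ and $\partial_eZ=-e\otimes\om$. So $\partial_eS:\partial_eZ=\frac43$. By continuity and integration along geodesics, for $\ell$ large we have $\B[S,Z]\ge c|\om-\bar\om|^2$ whenever both points lie in the same cap $\mathcal C^\pm_\ell$. We apply Lemma \ref{le:scalar} with this $\ell$. For the remaining pairs of points, we use \eqref{eq:Bbound} and take $\kappa$ small.
\end{proof}

\subsection{Construction for $s>0$}

Let $\nu=s(p-1)$ and $\mu=sp$. We have $\nabla v_0=|x|^{-s}F(x/|x|)$, where
\[
F=I'+sZ+e_3\otimes q_s,\qquad q_s=e_3+\nabla f-s(t+f)\om .
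\]
A $p$-homogeneous integrand satisfies Euler's identity $pW_0(F)=DW_0(F):F$. This imposes condition \emph{b)} below on the stress.

\begin{lem}\label{le:stress}
There is $C>0$ such that, for every $M\ge1$ and every sufficiently small $s$, there is a smooth axisymmetric matrix field $\sigma$ on $\Sp$ with the following properties, where $\Phi=\frac1p\,\sigma:F$.
\begin{enumerate}[a)]
\item $|x|^{-\nu}\sigma(x/|x|)$ is divergence free in $\R^3\setminus\{0\}$.
\item $d\Phi=\sigma:dF$.
\item $|p\Phi-2M|+|d\Phi|\le C$.
\item $\B[\sigma,F](\om,\bar\om)\ge\frac12c_1|\om-\bar\om|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
We assume $sM\le1$. All the bounds below are uniform in $M$ and in small $s$. The field $G_s=G+\frac\nu{2-\nu}(G\cdot\om)\om$, extended with homogeneity $-\nu$, is divergence free. So \emph{a)} holds for
\[
\sigma=e_3\otimes G_s+S_\nu[\mathsf a,\mathsf c],\qquad\mathsf a=\frac\kappa s\mathsf a_0+\mathsf a_1,\qquad\mathsf c=\frac\kappa s\mathsf c_0+M+\beta t,
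\]
for any smooth function $\mathsf a_1(t)$ and any $\beta\in\R$. Using $\om'\cdot d\om'=-t\,dt$, we compute
\begin{align}
\sigma:F&=(1-t^2)\big[(3-\mu)\mathsf a-\mu\mathsf c-t\mathsf c'\big]+2\mathsf c+G_s\cdot q_s,\label{eq:sF}\\
\sigma:dF&=s(\mathsf a+2\mathsf c)\,t\,dt+G_s\cdot dq_s .\label{eq:sdF}
\end{align}
By \eqref{eq:trace}, the terms of order $1/s$ in \eqref{eq:sF} cancel. Apart from the constant $2M$, the parameter $M$ enters only through $sM$. Thus \emph{b)} takes the form
\begin{equation}\label{eq:ode}
(3-\mu)\big[(1-t^2)\mathsf a_1\big]'-\mu t\,\mathsf a_1=h_1-\beta h_2 .
\end{equation}
Here $h_1$ is smooth and bounded in $C^1([-1,1])$, and
\[
h_2=\big[2t-(1+\mu)t(1-t^2)\big]'-2\mu t^2 .
\]

Let $\gamma=\frac\mu{2(3-\mu)}$. As $s\to0$, the integral $\int_{-1}^1(1-t^2)^\gamma h_2$ tends to $4$. Hence there is a bounded $\beta$ such that $h=h_1-\beta h_2$ satisfies $\int_{-1}^1(1-t^2)^\gamma h=0$. Then
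\[
\mathsf a_1(t)=\frac1{(3-\mu)(1-t^2)^{1+\gamma}}\int_{-1}^t(1-\tau^2)^\gamma h(\tau)\,d\tau
\]
solves \eqref{eq:ode}. The substitution $1+\tau=(1+t)\lambda$ shows that $\mathsf a_1$ is smooth and bounded in $C^1$ on $[-1,0]$. The same holds on $[0,1]$, because the integral also equals $-\int_t^1$. This proves \emph{b)}. Property \emph{c)} now follows from \eqref{eq:sF} and \eqref{eq:sdF}.

In the $C^1$ norm, the first two rows of $\sigma$ are $\frac\kappa sS+MI'+O(1)$, and those of $F$ are exactly $I'+sZ$. The third rows are $G+O(s)$ and $e_3+\nabla f+O(s)$. Constants do not contribute to $\B$. So, by \eqref{eq:Bbound},
\[
\B[\sigma,F]=\B[G,\nabla f]+\kappa\,\B[S,Z]+O(s)|\om-\bar\om|^2,
\]
and \emph{d)} follows from Lemma \ref{le:limit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:integrand}]
Take $\sigma$ from Lemma \ref{le:stress}, with $M$ large enough that $\Phi>0$. Define
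\[
X=(p\Phi)^{-1/p}F,\qquad\Xi=(p\Phi)^{(1-p)/p}\sigma ,
\]
so that $\Xi:X=1$. A bar will denote evaluation at $\bar\om$, and no bar evaluation at $\om$. By \emph{b)},
\[
\sigma:\bar F=(p-1)\Phi+\bar\Phi-\B[\sigma,F](\om,\bar\om).
\]
By \emph{c)} and Taylor's formula,
\[
p\,\Phi^{1-1/p}\bar\Phi^{1/p}\ge(p-1)\Phi+\bar\Phi-\frac CM|\om-\bar\om|^2 .
\]
We fix $M$ so that $C/M\le c_1/4$, and then choose $s_0$. Subtracting the two relations and using \emph{d)}, we obtain
\begin{equation}\label{eq:support}
\Xi:(X-\bar X)=1-\frac{\sigma:\bar F}{p\,\Phi^{1-1/p}\bar\Phi^{1/p}}\ge c|\om-\bar\om|^2 .
\end{equation}
Adding this to the same inequality with $\om$ and $\bar\om$ interchanged gives $|X-\bar X|\ge c|\om-\bar\om|$. So $X$ is an embedding of $\Sp$.

We apply Lemma \ref{le:extension} to $X(\Sp)\cup\{0\}$. On $X(\Sp)$ we prescribe the value $0$ and the gradient $\Xi$. At the origin we prescribe the value $-\frac12$ and the gradient $0$. The hypothesis of the lemma holds by \eqref{eq:support} and the identity $\Xi:X=1$. We obtain a smooth uniformly convex function $\phi$. The set $\{\phi\le0\}$ is a smooth convex body of positive curvature that contains $0$ in its interior. Its Minkowski functional $\mathcal N$ satisfies $\mathcal N(X)=1$ and $D\mathcal N(X)=\Xi$.

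The function $W_0=\frac1p\mathcal N^p$ has the required properties. Indeed, $DW_0(F)=\sigma$, so $DW_0(\nabla v_0)=|x|^{-\nu}\sigma(x/|x|)$, which is divergence free by \emph{a)}.
\end{proof}

\section{Fracture for energies that blow up under compression}\label{se:fracture}

In this last section we show that the upper bound in \eqref{eq:growth} cannot be removed from Theorem \ref{th:nofracture}. Let $p>3$, $sp<1$ and $\alpha=\frac{sp}{2-3s}$, and consider
\begin{equation}\label{eq:ogden}
W(F)=\|F\|^p+(\det F)^{-\alpha}\quad\text{if }\det F>0,\qquad W(F)=\infty\quad\text{otherwise}.
\end{equation}
This integrand is polyconvex, frame-indifferent and isotropic. Let $\Om=(-\frac12,\frac12)^3$ and $\de<\frac12$. Define
\[
v(x)=\varrho(x_3)\Psi(x'),\qquad\Psi(x')=\Big(\sqrt{1-x_2^2}\cos x_1,\ \sqrt{1-x_2^2}\sin x_1,\ x_2\Big),
\]
where $\varrho(t)=c_2\sgn(t)|t|^{1-s}$. By the choice of $\alpha$, there is a unique $c_2>0$ such that
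\begin{equation}\label{eq:balance}
(p-1)(\varrho')^p=(1+\alpha)(\varrho^2\varrho')^{-\alpha}.
\end{equation}
The map $\Psi$ takes values in $\Sp$ and preserves area and orientation, so $\det\nabla v=\varrho^2\varrho'$. In $\Om$ we have $\|\nabla\Psi\|\le2/\sqrt3$ and $|\varrho|\le\frac34\varrho'$, so $\|\nabla v\|=\varrho'$. Since $sp<1$, the energy of $v$ is finite.

The proof of the next lemma adapts the one-dimensional lower bound of Modica and Mortola \cite{MM}.

\begin{lem}\label{le:neck}
The map $v$ is the unique minimizer of $\int_\Om W(\nabla\,\cdot)$ in $v+W_0^{1,p}(\Om)$.
\end{lem}
\begin{proof}
Let $w$ be a competitor of finite energy. It is continuous on $\overline\Om$ and has the same Brouwer degree as $v$. Since both Jacobians are positive a.e., the degree formula \cite[Ch.\ 5]{FG} gives
\begin{equation}\label{eq:degree}
\int_\Om h(w)\det\nabla w=\int_\Om h(v)\det\nabla v
\end{equation}
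for every Borel function $h\ge0$. Taking characteristic functions for $h$, we see that $w\ne0$ a.e.\ and that $w(\overline\Om)\subset v(\overline\Om)$. The set $v(\overline\Om)$ consists of two truncated cones that meet only at $0$. The top and bottom faces of $\Om$ are mapped into different cones. Therefore $w$ vanishes at some point of each vertical segment joining those faces.

Define $A$ and $D$ on $(0,\infty)$ by $A(\varrho(t))=\varrho'(t)$ and $D(r)=r^2A(r)$. The tangent line inequalities for the two terms of \eqref{eq:ogden}, together with \eqref{eq:balance}, give
\[
W(F)\ge pA(r)^{p-1}\|F\|-\alpha D(r)^{-\alpha-1}\det F,\qquad r>0,
\]
with equality only if $\|F\|=A(r)$ and $\det F=D(r)$. We take $r=|w|$ and $F=\nabla w$. Using $\|\nabla w\|\ge\big|\partial_3|w|\big|$ and \eqref{eq:degree}, we get
\[
\int_\Om W(\nabla w)\ge p\int_\Om A(|w|)^{p-1}\big|\partial_3|w|\big|-\alpha\int_\Om(\det\nabla v)^{-\alpha}.
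\]
On each vertical segment, $|w|$ goes from $\varrho(\frac12)$ to $0$ and back. So the first integral on the right is at least $2\int_0^{\varrho(1/2)}A^{p-1}$. All these inequalities are equalities for $w=v$, and hence $v$ is a minimizer.

Suppose that equality holds for $w$. Then, on almost every vertical segment, $|w|$ first decreases and then increases, with
\[
\big|\partial_3|w|\big|=|\partial_3w|=A(|w|).
\]
It follows that $|w|=|\varrho(x_3)|$, and that $w/|w|$ is independent of $x_3$ on each side of $\{x_3=0\}$. The boundary values then give $w=v$.
\end{proof}

\begin{teo}\label{th:fracture}
Let $p>3$ and $sp<1$, and let $W$, $\Om$ and $\de$ be as above. There is $g\in H^{s,p,\de}(\Om)$ such that $\int_\Om W(\Ds u)$ has a unique minimizer $u$ in $H_g^{s,p,\de}(\Om_{-\de})$. This minimizer is smooth outside the plane $\{x_3=0\}$, and for some $c_3>0$ the map
\[
u(x)-c_3\sgn(x_3)\Psi(x')
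\]
is continuous in $\Om$. In particular, every point of $\Om\cap\{x_3=0\}$ is a jump point of $u$.
\end{teo}
\begin{proof}
Let $\tilde\Psi\in C_c^\infty(\R^3,\R^3)$ coincide with $\Psi(x')$ in $\Om$. Set $\tilde v=\varrho(x_3)\tilde\Psi$ and $g=u=P\tilde v$. By Lemmas \ref{le:translation} and \ref{le:neck}, $u$ is the unique minimizer, and it is smooth outside the plane.

Let $u_1=\sgn(x_3)\tilde\Psi$. Its distributional gradient is $2\tilde\Psi\otimes e_3$ times the surface measure on the plane, plus a bounded function. Now $\int_{\{y_3=0\}}|x-y|\,Q(x-y)$ is bounded, and $\int_{\{y_3=0\}}Q(x-y)=c|x_3|^{-s}+O(1)$. Hence
\[
\nabla(Q*u_1)(x)=2c|x_3|^{-s}\,\tilde\Psi(x)\otimes e_3+O(1).
\]
Thus, for a suitable $c_3>0$, the map $\tilde v-c_3\,Q*u_1$ has compact support and bounded gradient. Since $V$ is locally integrable, its image under $P$ is continuous. By \eqref{eq:inverse}, that image is $u-c_3u_1$.
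\end{proof}

The boundary condition fixes $u$ only outside $\Om_{-\de}$, where the crack is a notch running around the body. With the integrand \eqref{eq:ogden}, the minimizer carries the notch across the whole section. With the same datum and any integrand satisfying \eqref{eq:growth} and \eqref{eq:lip}, Theorem \ref{th:nofracture} shows that the notch does not enter $\Om_{-\de}$ at all.

\appendix

\section{Extension of convex functions}\label{se:extension}

Results of the following type are due to Ghomi \cite{Ghomi}, and similar extensions are used in \cite{SY,MS}. We include a proof of the version we need.

\begin{lem}\label{le:extension}
Let $\mathcal K\subset\R^d$ be a finite disjoint union of smooth compact submanifolds without boundary, possibly points. Let $\phi_0:\mathcal K\to\R$ and $\Xi:\mathcal K\to\R^d$ be smooth, with
\[
\phi_0(Y)-\phi_0(X)-\Xi(X)\cdot(Y-X)\ge c|Y-X|^2,\qquad X,Y\in\mathcal K .
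\]
Then there is $\phi\in C^\infty(\R^d)$, with $D^2\phi$ uniformly positive definite, such that $\phi=\phi_0$ and $\nabla\phi=\Xi$ on $\mathcal K$.
\end{lem}
\begin{proof}
Let $\Pi$ be the nearest point projection onto $\mathcal K$. Near $\mathcal K$ define
\[
\phi_1(X)=\phi_0(\Pi X)+\Xi(\Pi X)\cdot(X-\Pi X)+\lambda|X-\Pi X|^2 .
\]
The hypothesis implies that $\nabla\phi_1=\Xi$ on $\mathcal K$, and that $D^2\phi_1\ge2c$ on tangent vectors. For $\lambda$ large, $D^2\phi_1$ is therefore positive definite on $\mathcal K$. Hence there are $c'>0$ and a compact neighbourhood $\mathcal U$ of $\mathcal K$ such that
\[
\phi_1(Y)\ge\phi_1(X)+\nabla\phi_1(X)\cdot(Y-X)+c'|Y-X|^2,\qquad X,Y\in\mathcal U .
\]
Indeed, this follows from the positivity of the Hessian for nearby points, and from the hypothesis and continuity for the others.

For $Y\in\R^d$, let $\phi_2(Y)$ be the maximum of the right-hand side over $X\in\mathcal U$. Then $\phi_2=\phi_1$ in $\mathcal U$, and $\phi_2-c'|\cdot|^2$ is convex. Take a cut-off function $\eta$ supported in the interior of $\mathcal U$ and equal to $1$ near $\mathcal K$. Set $\phi=\eta\phi_1+(1-\eta)\phi_2^\e$, where $\phi_2^\e$ is a mollification of $\phi_2$. As $\e\to0$, we have $\phi_2^\e\to\phi_1$ in $C^2$ on the support of $\eta$. So $D^2\phi\ge c'$ for $\e$ small.
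\end{proof}

\end{document}
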